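\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{slem}{Lemma}[thm]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ind}[thm]{}
\newtheorem{srmk}[slem]{Remark}
\numberwithin{equation}{thm}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fP}{\mathfrak P}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Simultaneous normalization by linear algebra]
{Simultaneous Normalization\\ by Linear Algebra}
\author{Claude}
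\date{Autonomous unpublished manuscript}
\keywords{simultaneous normalization, Hilbert polynomial, valuation ring}
\subjclass[2020]{14B05, 13B22, 32S15}

\begin{abstract}
Chiang-Hsieh and Lipman proved that a flat projective family of reduced
varieties over a normal base, algebraic or analytic, can be normalized
simultaneously exactly when the normalized fibers have locally constant
Hilbert polynomial. We give a short proof that uses no Quot scheme or other
moduli space. For a suitable denominator $h$, integrality of $s/h$ is
expressed by the relations $s^{j+1}\in(h^j)$, and these specialize. Linear
algebra over valuation rings then lifts the normalization of the special
fiber. The same two steps give the $\delta$-constant criterion for curves.
\end{abstract}

\maketitle

\section*{Introduction}

All rings are commutative. Schemes and rings are noetherian, apart from
valuation rings and algebras obtained by base change to them or to their
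residue fields.

Let $f\colon X\to Y$ be flat, with geometrically reduced fibers $X_y$. A
finite map $\nu\colon Z\to X$ is a \emph{simultaneous normalization} of $f$ if
$f\nu$ is flat with geometrically normal fibers and each $Z_y\to X_y$ is the
normalization of $X_y$. As in \cite{CL}, $f$ is called
\emph{equinormalizable} if the normalization of $X$ has these properties. The
same terms apply to complex spaces. When $f$ is projective, with a fixed
relatively very ample sheaf, $\sH_y$ denotes the Hilbert polynomial of the
integral closure $\ol{\sO_{X_y}}$.

The main theorem of Chiang-Hsieh and Lipman \cite[Theorems 4.2 and 5.8]{CL}
says, roughly, that \emph{a projective family over a normal base is
equinormalizable if and only if $\sH_y$ is locally independent of $y$.} We give
an elementary proof of its algebraic and analytic forms (Theorems~\ref{main}
and~\ref{mainan}). In the algebraic form their hypothesis on formal fibers is
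not needed, and equidimensionality serves only to ensure flatness.

For families of curves one can drop projectivity and replace $\sH_y$ by the
$\delta$-invariant. That criterion goes back to Teissier and, for a general
normal base, to Raynaud \cite{T}. A complete proof is in
\cite[Theorems 4.1 and 5.6]{CL}; see also \cite[II.2.6]{GLS}, and
\cite{G}, \cite{GP} for other isolated singularities over one-dimensional
bases. We recover it in Theorems~\ref{curves} and~\ref{curvesan}.

We know two earlier proofs of the projective criterion. Each regards the
normalized generic fiber as a point of a proper moduli space over $Y$, and
extends that point to a section. In \cite{CL} the space is a Quot scheme. The
limits of the point are controlled by a separate study of families over
discrete valuation rings and by Ratliff's theorem on integral closures of
principal ideals, and Zariski's Main Theorem produces the section. Koll\'ar's
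proof \cite[Theorem 12]{K2} is brief, but it rests on the existence and
properness of the moduli space of algebra husks, which is built on~\cite{K1}.

The proof below has two steps, carried out on a homogeneous coordinate ring
$A$ of the family. First, for a suitable $h\in A$, the elements of the
normalized generic or special fiber are the fractions $s/h$ such that
\[
s^{j+1}\in(h^j)\qquad\text{for all }j\ge0.
\]
These relations pass from the generic to the special fiber along any valuation
ring, simply because $A/h^jA$ is flat. Second, in each degree we have a
subspace $V$ of numerators on the generic fiber, all of whose specializations
lie in one subspace $W$ on the special fiber. If $\dim V=\dim W$, then $V$ has
a basis in echelon form with entries in every valuation ring that dominates
the base. The base is normal, so the entries lie in the base ring. Thus all of
$W$ lifts, and that is the theorem.

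Several ideas here are borrowed. The conductor element $h$, the flatness of
$A/hA$ and the use of valuation rings as tests are taken from \cite{CL}, whose
outline is in turn that of Teissier and Raynaud. Our second step is a version
in coordinates of their Grassmannian argument. The displayed relations express
the classical fact that an almost integral element over a noetherian ring is
integral, and Koll\'ar uses a similar $h$ to show that being an algebra is a
closed condition on husks \cite[Lemma 6]{K2}. What we add is that these
relations give specialization at once, and that afterwards only a
finite-dimensional linear problem is left.

Standard facts are listed in \S1, and the two steps are proved in \S2. The
algebraic theorems follow in \S3. In \S4 we deduce the analytic ones, using a
spreading-out argument in place of Stein compacta and relative GAGA.

\medskip
\centerline{*\quad *\quad *}
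\smallskip

The aim is a simpler proof of the results of \cite{CL}. We do not recover
Koll\'ar's extension to seminormal bases and generically reduced fibers, or
his representability theorem.

\section{Preliminaries.}

Throughout, $(R,\fm,k)$ is a normal local domain with \emph{perfect} residue
field $k$ and fraction field $K$. For an $R$-module $M$ and an $R$-algebra $T$
we put $M_T:=M\otimes_RT$. The integral closure of a reduced ring $D$ in its
total ring of fractions is $\ol D$. An element is \emph{regular} if it is not
a zerodivisor. The degree-$n$ part of a graded module $M$ is $M_{[n]}$.

\begin{ind}\label{val}
There are valuation rings of $K$ that dominate $R$, and $R$ is their
intersection \cite[Ch.~VI, \S1, no.~3]{Bo}.
\end{ind}

\begin{ind}\label{perfect}
A reduced (resp.\ normal) algebra over a perfect field is geometrically so: it
stays reduced (resp.\ normal) under every finitely generated extension of the
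field \cite[(4.6.1), (6.14.2)]{EGA}. A reduced algebra of finite type over any
field has finite normalization.
\end{ind}

\begin{ind}\label{graded}
Let $D$ be a graded ring generated over $D_{[0]}$ in degree one, and $h$ a
homogeneous regular element with $D[1/h]$ normal. Then $\ol D$ is a graded
subring of $D[1/h]$ \cite[Ch.~V, \S1, no.~8]{Bo}. Moreover $\Proj\ol D$ is the
normalization of $\Proj D$, because $D[1/a]=D[1/a]_{[0]}[a,a^{-1}]$ for
$a\in D_{[1]}$.
\end{ind}

\begin{ind}\label{proj}
Let $\mathcal F$ be a coherent sheaf on $\PP^r_R$, flat over $R$. Then
$H^0(\mathcal F(n))$ is a finite free $R$-module for $n\gg0$, and all fibers
of $\mathcal F$ have the same Hilbert polynomial
\cite[III, 9.9 and its proof]{H}. If a flat projective $R$-scheme has
geometrically reduced (resp.\ geometrically normal) closed fiber, then all its
fibers have that property \cite[(12.2.4)]{EGA}.
\end{ind}

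\begin{ind}\label{equidim}
A locally equidimensional map of finite type to $\Spec R$ is universally open
\cite[(14.4.4)]{EGA}. If its fibers are geometrically reduced, it is therefore
flat \cite[(15.2.3)]{EGA}.
\end{ind}

The next three facts are not used for Theorem~\ref{main}.

\begin{ind}\label{AN}
(Andr\'e, Nishimura.) Let $R\to D$ be a flat local homomorphism, and suppose
that $R$ has geometrically normal formal fibers. If $D_k$ is reduced (resp.\
normal), then all fibers of $R\to D$ are geometrically reduced (resp.\
geometrically normal) \cite[(2.4)]{Ni}. Hence $D$ is reduced (resp.\ normal)
\cite[Corollary to 23.9]{Ma}.
\end{ind}

\begin{ind}\label{loccrit}
Let $D$ be an $R$-algebra with $\fm D$ in its Jacobson radical, and $M\to M'$
a map of finite $D$-modules with $M'$ flat over $R$. If $M_k\to M'_k$ is
injective, then $M\to M'$ is injective with $R$-flat cokernel \cite[22.5]{Ma}.
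\end{ind}

\begin{ind}\label{finite}
Let $D$ be an $R$-algebra with $\fm D$ in its Jacobson radical and
$\dim_kD_k<\infty$. Then $D$ is a finite $R$-module in each of these cases:
\begin{enumerate}
\item $R$ is complete \cite[8.4]{Ma};
\item $R$ is henselian and $D$ is a localization of a finitely generated
$R$-algebra \cite[(18.5.11)]{EGA};
\item $R\to D$ is a homomorphism of analytic local algebras over a complete
nondiscrete valued field \cite[Exp.~18, Thm.~1]{C}.
\end{enumerate}
\end{ind}

\section{Specializing and lifting.}

We first write integrality in a form that can be specialized.

\begin{lem}\label{test}
Let $D$ be a reduced noetherian ring, $h\in D$ regular, and $s\in D$. If
$s^{j+1}\in h^jD$ for all $j\ge0$, then $s\in h\ol D$. The converse holds when
$h\ol D\subset D$.
\end{lem}

\begin{proof}
With $b:=s/h$, the relations say that $hb^{j+1}\in D$ for all $j\geq0$. If they
hold, then $D[b]$ lies in the finite $D$-module $h^{-1}D$, so $b$ is integral.
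Conversely, if $b\in\ol D$ then $hb^{j+1}\in h\ol D\subset D$.
\end{proof}

\begin{defn}\label{denom}
Let $A$ be a flat $R$-algebra with $A_k$ reduced. We call $h\in A$ a
\emph{denominator} for $A$ if
\begin{itemize}
\item[(a)] $h$ is regular and $A/hA$ is $R$-flat;
\item[(b)] $A[1/h]$ is normal (so $A$ and $A_K$ are reduced);
\item[(c)] $h\ol{A_k}\subset A_k$ and $h\ol{A_K}\subset A_K$.
\end{itemize}
\end{defn}

Condition (a) passes to the powers of $h$ and is preserved by base change. So
for every $R$-algebra $T$, the element $h$ is regular in $A_T$ and the modules
$A_T/h^jA_T$ are $T$-flat. By (b), $\ol A\subset A[1/h]$.

\begin{prop}[Specialization]\label{spec}
Let $h$ be a denominator for $A$, and put $B:=\ol A$.

\textup{(i)} $hB=A\cap h\ol{A_K}$. In particular, $B$ is finite over $A$.

\textup{(ii)} Let $S$ be a valuation ring of $K$ dominating $R$, with residue
field $\ell$. Then reduction $A_S\to A_\ell$ maps $A_S\cap h\ol{A_K}$ into
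$(h\ol{A_k})\otimes_k\ell$.
\end{prop}

\begin{proof}
Let $S$ be any ring between $R$ and $K$. The $S$-modules $A_S$ and
$A_S/h^jA_S$ are flat, hence torsion-free. Thus $A_S\subset A_K$ and
\begin{equation}\label{sat}
A_S\cap h^jA_K=h^jA_S .
\end{equation}
By Lemma~\ref{test} for $A_K$, every $s\in A_S\cap h\ol{A_K}$ therefore
satisfies
\begin{equation}\label{rel}
s^{j+1}\in h^jA_S\qquad(j\ge0).
\end{equation}

(i) Take $S=R$. Then \eqref{rel} and Lemma~\ref{test} give
$A\cap h\ol{A_K}\subset hB$. Conversely, let $b\in B$. Then
$hb\in h\ol{A_K}\subset A_K$, and $h^{j+1}b\in A$ for some $j$. By \eqref{sat},
$h^{j+1}b\in h^jA$, that is, $hb\in A$.

(ii) By \eqref{rel}, the image $t\in A_\ell$ of $s$ satisfies
$t^{j+1}\in h^jA_\ell$ for all $j$. Choose a subfield $\ell'\subset\ell$,
finitely generated over $k$, with $t\in A_{\ell'}$. By faithful flatness the
same relations hold in the reduced noetherian ring $A_{\ell'}$, so
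$t\in h\ol{A_{\ell'}}$. Finally $\ol{A_{\ell'}}=\ol{A_k}\otimes_k\ell'$, since
the latter ring is normal (\ref{perfect}), is finite over $A_{\ell'}$, and
lies between $A_{\ell'}$ and $A_{\ell'}[1/h]$.
\end{proof}

The second step is pure linear algebra.

\begin{prop}[Lifting]\label{lift}
Let $E$ be a finite free $R$-module, and let $V\subset E_K$ and $W\subset E_k$
be vector subspaces. Suppose that for every valuation ring $S$ of $K$
dominating $R$, with residue field $\ell$, reduction maps $V\cap E_S$ into
$W\otimes_k\ell$. Then $\dim_KV\le\dim_kW$. If equality holds, then $V\cap E$
is a direct summand of $E$ whose image in $E_k$ is~$W$.
\end{prop}

\begin{proof}
Choose a basis $e_1,\dots,e_m$ of $E$ whose first $d$ members reduce to a basis
of~$W$. Let $v=\sum v_ie_i$ be a nonzero vector of $V$, and let $S$ be as in
the statement. Dividing $v$ by a coordinate $c$ of least value gives a vector
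of $V\cap E_S$ with nonzero reduction. This reduction lies in
$W\otimes_k\ell$, so $v_i/c$ is a unit of $S$ for some $i\le d$. Hence
\begin{equation}\label{first}
\text{every coordinate of $v$ lies in }\;v_1S+\dots+v_dS .
\end{equation}
In particular the projection $V\to K^d$, $v\mapsto(v_1,\dots,v_d)$, is
injective.

If $\dim V=d$, let $w_1,\dots,w_d\in V$ project to the standard basis of $K^d$.
By \eqref{first} their coordinates lie in every $S$, hence in $R$ (\ref{val}).
So $w_1,\dots,w_d,e_{d+1},\dots,e_m$ is a basis of $E$, and
$V\cap E=\bigoplus Rw_i$. The image of this summand in $E_k$ has dimension
$d$. It lies in $W$, by the hypothesis for any one $S$, and so equals $W$.
\end{proof}

\section{Main Theorems.}

To apply \S2 we need only find a denominator and a finite free module $E$.

\begin{thm}\label{main}
Let $(R,\fm,k)$ be a normal local domain with perfect residue field, and
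$f\colon X\to Y:=\Spec R$ a flat projective map with reduced closed fiber. Let
$\cL$ be very ample for $f$, and write $\sH_k$ and $\sH_K$ for $\sH_y$ at the
closed and generic points of~$Y$.

\textup{(i)} $\sH_K(n)\le\sH_k(n)$ for $n\gg0$; and if $\sH_K=\sH_k$, then $f$
is equinormalizable.

\textup{(ii)} If $f$ is equinormalizable, then $\sH_y$ is independent of
$y\in Y$.
\end{thm}

All fibers of such an $f$ are geometrically reduced, by \ref{perfect}
and~\ref{proj}. By \ref{equidim}, the theorem applies to every locally
equidimensional projective map with geometrically reduced fibers, so it
contains \cite[Theorem 4.2]{CL}.

\begin{proof}
(ii) If $\nu\colon Z\to X$ is a simultaneous normalization, then $\nu_*\sO_Z$
is $R$-flat with fibers $\ol{\sO_{X_y}}$. Apply \ref{proj}.

(i) We may assume that $X$, and hence $X_k$, is nonempty. Write $X=\Proj A$,
with $A$ generated in degree one over $A_{[0]}=R$ and $\sO_X(1)=\cL$. In large
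degrees $A$ is $R$-free (\ref{proj}) and the nilradical of $A_k$ vanishes.
Replacing $\cL$ by a power and $A$ by the corresponding Veronese subring does
not affect the assertion. So we may assume that every $A_{[n]}$ is free and
that $A_k$ is reduced.

\emph{The denominator.} As $X_k$ is reduced and $k$ is perfect, the closed set
where $f$ is not smooth contains no generic point of $X_k$. By homogeneous
prime avoidance, some homogeneous $h\in A$ of positive degree vanishes on that
set and at no generic point of $X_k$. Then $h$ is regular in $A_k$. So in each
degree, multiplication by $h$ is a map of finite free $R$-modules that is
injective modulo $\fm$, hence split injective. This gives \ref{denom}(a).

The scheme $\Spec A[1/h]$ is a $\mathbb G_m$-bundle over the open set
$\{h\ne0\}\subset X$, so it is smooth over $R$. This gives \ref{denom}(b). It
also shows, for $F=k$ and $F=K$, that the finite $A_F$-module $\ol{A_F}$ lies
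in $A_F[1/h]$. After replacing $h$ by a power we therefore have \ref{denom}(c).
Put $e:=\deg h$ and $B:=\ol A$.

\emph{Lifting.} By \ref{graded}, the rings $B$, $\ol{A_K}$ and $\ol{A_k}$ are
graded, and $Z:=\Proj B$ is the normalization of $X$. It is finite over $X$,
by \ref{spec}(i). For $n\gg0$ take
\[
E:=A_{[n]},\qquad V:=(h\ol{A_K})_{[n]},\qquad W:=(h\ol{A_k})_{[n]} .
\]
Then $\dim V=\sH_K(n-e)$ and $\dim W=\sH_k(n-e)$, again by \ref{graded}. By
\ref{spec}(ii) we may apply Proposition~\ref{lift}, and we get the asserted
inequality. If $\sH_K=\sH_k$, we also get that
\[
V\cap E=hB_{[n-e]}
\]
is a direct summand of $A_{[n]}$ with reduction $(h\ol{A_k})_{[n]}$. Dividing
by $h$, we find that \emph{in all large degrees} the following hold: $B$ is
$R$-free; the natural map $B_F\to A_F[1/h]$ is injective for every field $F$
over $R$; and for $F=k$ its image is $\ol{A_k}$.

\emph{Conclusion.} The first of these statements shows that $Z$ is flat over
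$R$. The second shows that $\{h\neq0\}$ is dense in each $Z_y$, as it is in
$X_y$. Since $Z\to X$ is an isomorphism over $\{h\ne0\}$, each $Z_y\to X_y$ is
finite and birational. The third shows that $Z_k=\Proj\ol{A_k}$ is normal, so
all the $Z_y$ are geometrically normal (\ref{perfect}, \ref{proj}). Thus
$Z\to X$ is a simultaneous normalization.
\end{proof}

\begin{srmk}
For a flat projective family of reduced schemes over a normal $\C$-variety
$Y$, equinormalizability can be checked after localizing at the closed points
of $Y$. So it holds if and only if $\sH_y$ is independent of $y\in Y$.
\end{srmk}

For curves, the module $A/hA$ takes the place of $A_{[n]}$. Put
$\delta_F:=\dim_F(\ol{A_F}/A_F)$ for $F=k,K$. The following statement contains
\cite[Theorem 4.1]{CL}.

\begin{thm}\label{curves}
Suppose that $R$ has geometrically normal formal fibers. Let $A$ be a Nagata
ring, flat over $R$, with $\fm A$ in its Jacobson radical, such that $R\to A$
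is of one of the three types in \textup{\ref{finite}}. Assume that $A_k$ is
reduced of dimension one and that $\delta_k<\infty$. Then
$\Spec A\to\Spec R$ is equinormalizable if and only if $\delta_K=\delta_k$. In
that case $\ol A/A$ is a finite free $R$-module.
\end{thm}

\begin{proof}
By \ref{AN}, $A$ and its fibers are reduced, the latter geometrically. So
$B:=\ol A$ is finite over $A$. Let $N$ be the set of nonnormal points of
$A_k$. Since $\delta_k<\infty$, it consists of finitely many maximal ideals,
with residue fields finite over $k$. If $\fP\supset\fm A$ is a prime outside
$N$, then $A_\fP$ is normal and has geometrically normal fibers over $R$
(\ref{AN}). Such a $\fP$ therefore does not contain the annihilator $\fc$ of
the finite $A$-module $(B/A)\oplus(\ol{A_k}/A_k)$. It follows that
semilocalizing $A$ at $N$ changes neither this module nor the question of
equinormalizability. So we may assume that $N$ is nonempty and is the set of
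all maximal ideals of~$A$.

No minimal prime of $\fm A$ lies in $N$, so some $h\in\fc$ is regular in
$A_k$. By \ref{loccrit}, $h$ satisfies \ref{denom}(a). Conditions (b) and (c)
hold because $h\in\fc$ and $\ol{A_K}=B_K$. Put $E:=A/hA$. The ring $E_k$ is
artinian with residue fields finite over $k$. Hence $E$ is finite over $R$
(\ref{finite}) and, being flat, is free. Its submodule $hB/hA\cong B/A$ is
finite too.

Suppose $\delta_K=\delta_k$. By \ref{spec}(ii), Proposition~\ref{lift} applies
to
\[
V:=h\ol{A_K}/hA_K,\qquad W:=h\ol{A_k}/hA_k ,
\]
whose dimensions are $\delta_K$ and $\delta_k$. So $V\cap E=hB/hA$ is a direct
summand of $E$ with reduction $W$, and $A/hB$ is free. As before, $B$ is
$R$-flat, each fiber $B_F$ embeds in $A_F[1/h]$, and $B_k=\ol{A_k}$. By
\ref{AN}, applied at the maximal ideals of $B$, all the fibers are
geometrically normal. This proves equinormalizability.

Conversely, if $B$ is flat and $B_k=\ol{A_k}$, then $B/A$ is flat by
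\ref{loccrit}. It is thus free, and its rank equals both $\delta_k$
and~$\delta_K$.
\end{proof}

\section{Application to complex spaces.}

We use the following standard facts. Analytic local $\C$-algebras are
excellent \cite[p.~291]{Ma1}. So, by \ref{AN}, a complex space that is flat
over a normal space with reduced (resp.\ normal) fibers is reduced (resp.\
normal). Flatness is preserved by analytic base change \cite[Ch.~3]{Fi}. A
finite bimeromorphic map from a normal space to a reduced one is its
normalization \cite[Ch.~8]{GR}. Analytification of $\C$-schemes of finite type
respects flatness, finiteness, reducedness and normalization, as well as
Hilbert polynomials on projective schemes \cite[Exp.~XII]{SGA}.

Locally on the base, and after passing to a power of the ample sheaf, every
projective analytic map has the form considered next.

\begin{thm}\label{mainan}
Let $Y$ be a connected normal complex space, and $X\subset Y\times\PP^r$ a
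closed subspace such that $f\colon X\to Y$ is flat with reduced fibers. Then
$f$ is equinormalizable if and only if $\sH_y$ is independent of $y\in Y$.
\end{thm}

\begin{proof}
Necessity follows as in \ref{main}(ii), from the local constancy of Euler
characteristics in proper flat families \cite[Ch.~III, Thm.~4.12]{BS}.

Suppose that $\sH_y=\sH$ for all $y$. It is enough to prove equinormalizability
near a given $y_0\in Y$. Put $R:=\sO_{Y,y_0}$. Near $y_0$, the space $X$ is
defined by finitely many homogeneous polynomials with holomorphic coefficients
(Grauert--Remmert, see \cite[Ch.~IV]{BS}). Their germs define a scheme
$\cX\subset\PP^r_R$, whose closed fiber has analytification $X_{y_0}$. At each
point of $X_{y_0}$, the local rings of $X$ and $\cX$ have the same completion.
So $\cX$ is flat over $R$, its closed fiber is reduced, and $\sH_k=\sH$.

\begin{slem}\label{spread}
Let $T$ be $R$ or $K$, and suppose that $\cX_T\to\Spec T$ is equinormalizable.
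Then there are a neighborhood $U$ of $y_0$ and a holomorphic function $g$ on
$U$ with nonzero germ at $y_0$, equal to $1$ if $T=R$, such that over
$U':=\{g\ne0\}$ the map $f$ is equinormalizable and $\sH_y=\sH_K$.
\end{slem}

\begin{proof}
The normalization $Z\to\cX_T$ is an isomorphism over the open set $\Omega$
where $\cX_T$ is smooth over $T$. Both $\Omega$ and its inverse image are
dense in every fiber. Write $T$ as the union of its finitely generated
$\C$-subalgebras $\Lambda$ that contain the coefficients of our polynomials,
and let $\cX_\Lambda\subset\PP^r_\Lambda$ be defined by these polynomials. For
large $\Lambda$, the data $Z\to\cX_T\supset\Omega$ come from data
$Z_\Lambda\to\cX_\Lambda\supset\Omega_\Lambda$ with the same properties.
Indeed, finiteness, flatness and being an isomorphism descend
\cite[(8.8.2), (8.10.5), (11.2.6)]{EGA}. So do the conditions on fibers
(density, geometric reducedness and geometric normality), because they are
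constructible \cite[(9.5.3), (9.9.5), (8.3.4)]{EGA}. Thus $Z_\Lambda$ is a
simultaneous normalization. As $\Lambda$ is a domain, all its fibers have
Hilbert polynomial $\sH_K$.

Write generators of $\Lambda$ over a common denominator $g\in R$, with $g=1$
if $T=R$. For small $U$ they become holomorphic functions on $U'$. We may
assume that these functions satisfy the finitely many defining relations of
$\Lambda$, and also the identities expressing the coefficients of our
polynomials in terms of the generators. They then define a map
$U'\to(\Spec\Lambda)^{\mathrm{an}}$ under which $\cX_\Lambda^{\mathrm{an}}$
pulls back to $f^{-1}U'$. The pullback of $Z_\Lambda^{\mathrm{an}}$ is a
simultaneous normalization, with fibers of Hilbert polynomial $\sH_K$. It is
normal, being flat over $U'$ with normal fibers. It is bimeromorphic to
$f^{-1}U'$, by the properties of $\Omega_\Lambda$. So it is the normalization
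of $f^{-1}U'$.
\end{proof}

Since $K$ has characteristic zero, the lemma applies to $T=K$. The set $U'$ is
nonempty because $Y$ is reduced, so $\sH_K=\sH=\sH_k$. By Theorem~\ref{main},
$\cX\to\Spec R$ is equinormalizable. The lemma for $T=R$ completes the proof.
\end{proof}

As in \cite{CL}, an analytic map $f$ is \emph{equinormalizable at $x$} if
$\Spec\sO_{X,x}\to\Spec\sO_{Y,f(x)}$ is equinormalizable. We write $\Sing f$
for the set of points that are singular on their fibers. It is analytic when
$f$ is flat \cite[3.22]{Fi}. For a reduced curve $C$, put
$\delta(C):=\sum_{x\in C}\dim_\C(\ol{\sO_{C,x}}/\sO_{C,x})$.

\begin{thm}\label{curvesan}
Let $f\colon(X,x_0)\to(Y,y_0)$ be a flat analytic map with $Y$ normal, whose
fibers are reduced and of pure dimension one. Assume that $\Sing f$ is finite
over $Y$ and meets $X_{y_0}$ only in $x_0$. Then $f$ is equinormalizable at
$x_0$ if and only if $\delta(X_y)$ is constant near $y_0$.
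\end{thm}

\begin{proof}
We may assume $Y$ connected. Put $R:=\sO_{Y,y_0}$ and $A:=\sO_{X,x_0}$, and
let $\nu\colon Z\to X$ be the normalization. Since $X$ is normal outside
$\Sing f$, the sheaf $\cQ:=f_*(\nu_*\sO_Z/\sO_X)$ is coherent. Its stalk at
$y_0$ is $\ol A/A$, so its generic rank is $\delta_K$.

Over the dense open set $Y'$ where $\cQ$ is locally free, $Z$ is flat. There
$\Sing(f\nu)$ is analytic and lies in $\nu^{-1}\Sing f$, so its image in $Y'$
is analytic. This image has no interior, by Sard's theorem and because the
singular locus of the normal space $Z$ has dimension less than $\dim Y$. Let
$Y''$ be its complement in $Y'$, a dense open subset of $Y$. For $y\in Y''$
the smooth curve $Z_y$ is finite over $X_y$ and isomorphic to it outside a
finite set. So it is the normalization, and $\delta(X_y)=\delta_K$.

If $\delta(X_y)$ is constant near $y_0$, it follows that
$\delta_k=\delta(X_{y_0})=\delta_K$, and Theorem~\ref{curves} applies.
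Conversely, if $f$ is equinormalizable at $x_0$, then $Z_{y_0}$ is smooth and,
by the same theorem, $\cQ_{y_0}$ is free. So $Y''$ is a neighborhood of $y_0$.
\end{proof}

\end{document}
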